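# Exact Ginzburg Inequalities for Coulombic Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** To bound, rather than estimate, the range of classical critical behavior in electrolytes, an exact inequality is derived that links the heat capacity of a fluid to its density correlations through fourth order. For the restricted primitive model it excludes a Landau-Ginzburg critical point and confines classical behavior above $T_c$ to $t\ge t_G/8$, where $t_G$ is the Ginzburg number. No reference fluid is needed, and finite tolerances are allowed on both sides of $T_c$. Using only the equation of state and the structure factor, classical criticality is also excluded for ultrasoft and lattice electrolytes, and for charged hard spheres with an added short-range force of almost any strength. Published Ginzburg numbers are reassessed.

---

How close to its critical point can an ionic fluid follow classical (van der Waals) laws? The question arose when certain electrolyte solutions appeared to remain classical down to $|t|\approx10^{-4}$, where $t=(T-T_c)/T_c$ [1]. The standard test case is the restricted primitive model (RPM): equal numbers of hard spheres of diameter $a$, with charges $\pm q$, in a uniform dielectric. Fisher and Lee [2] computed its Ginzburg number $t_G$ from generalized Debye-Hückel (DH) theories. They found values from about 1 to 23, comparable to or larger than those of a square-well fluid, and inferred that the RPM has no wide classical regime. Later experiments [3] and simulations [4] did find Ising behavior. The theory of the crossover, however, has remained at the level of estimates [5], and a more recent one puts $t_G$ twenty times *below* the simple-fluid value [6]. For the related ultrasoft model [7], simulations have not settled the type of criticality [8].

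Here we establish three exact results.

(I) In any classical fluid, the RPM included, the density correlations through fourth order cannot take their Landau-Ginzburg forms when $0<t<t_G/8$. Explicit bounds survive when these forms are required only approximately and only at long wavelengths, and also when $t<0$.

(II) For the ultrasoft and lattice versions of the RPM, no information on higher correlations is needed. A van der Waals critical isotherm is incompatible with Ornstein-Zernike (OZ) scattering.

(III) For the hard-core RPM with an added pair potential $\varepsilon w(r)$, classical thermodynamics and OZ scattering are incompatible for all $\varepsilon$ outside a set of Hausdorff dimension zero.

The methods have precedents. Levanyuk [9] found the $t^{-1/2}$ heat capacity implied by OZ fluctuations, and the resulting inconsistency of classical theory has long been appreciated [10]. Josephson's hyperscaling inequality likewise rests on energy fluctuations; Sokal proved it for ferromagnets [11]. Glimm and Jaffe bounded the quartic coupling in scalar field theory [12]. The Buckingham-Gunton inequality was proved by Fisher and, in another form, by Newman [13]. Those proofs use ferromagnetic correlation inequalities or reflection positivity, which are not available for charged hard spheres. Results (I) and (III) use neither.

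To fix notation, set $a=1$ and let $m(\mathbf r)=[\rho(\mathbf r)-\rho_c]/\rho_c$, where $\rho$ is the total ionic density. Classical theory takes the Helmholtz functional, apart from terms constant or linear in $m$, to be

$$
\beta F=\int d\mathbf r\,\big[\tfrac12c_2tm^2-h_3tm^3+\tfrac14u_4m^4+\tfrac12b_2^2(\nabla m)^2+\dots\big],\tag{1}
$$

with $\beta=1/k_BT$. Following [2], we define

$$
t_G=9u_4^2/(8\pi^2c_2b_2^6),\qquad \xi_0=b_2/c_2^{1/2}.\tag{2}
$$

In the usual Ginzburg argument [9] the prefactor in $t_G$ is a convention, so the result must be calibrated against another fluid. Fisher and Lee also cautioned that asymmetric terms, higher gradients or a nearby multicritical point might invalidate the estimate. We therefore start from the exact correlations.

Consider the grand ensemble in a periodic box of volume $V$, with ion number $N$ and a temperature-independent potential energy $E$. Let $m_{\mathbf k}=\int d\mathbf r\,e^{-i\mathbf k\cdot\mathbf r}m(\mathbf r)$, and write the $n$th cumulant of modes with zero total wave vector as $V\kappa_n$. The structure factor is $S_{\mathbf k}=\kappa_2(\mathbf k,-\mathbf k)$. The Taylor coefficients $\Gamma_n$ of the *exact* functional $\beta F$ are related to the cumulants by the usual Legendre identities. These read $\Gamma_2=1/S$, $\kappa_3=-S_{\mathbf k_1}S_{\mathbf k_2}S_{\mathbf k_3}\Gamma_3$, and

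$$
\kappa_4(\mathbf k,-\mathbf k,\mathbf p,-\mathbf p)=S_{\mathbf k}^2S_{\mathbf p}^2\big[\Gamma_3(\mathbf k,-\mathbf k,\mathbf 0)\,S_{\mathbf 0}\,\Gamma_3(\mathbf p,-\mathbf p,\mathbf 0)-U_{\mathbf{kp}}\big],\tag{3}
$$

where

$$
U_{\mathbf{kp}}=\Gamma_4(\mathbf k,-\mathbf k,\mathbf p,-\mathbf p)-\sum_\pm|\Gamma_3(\mathbf k,\pm\mathbf p,-\mathbf k\mp\mathbf p)|^2S_{\mathbf k\pm\mathbf p}.\tag{4}
$$

Let $\gamma_{\mathbf k}=\partial S_{\mathbf k}^{-1}/\partial\ln T$ and $C=(k_BV)^{-1}\partial\langle E\rangle/\partial T$, both at fixed $\langle N\rangle$. Write $\int_{\mathbf k}$ for $V^{-1}\sum_{\mathbf k\ne0}$, which becomes $\int d\mathbf k/(2\pi)^3$ in the bulk. Then, for every real even function $y_{\mathbf k}$ of bounded support,

$$
\int_{\mathbf k}\int_{\mathbf p}y_{\mathbf k}y_{\mathbf p}U_{\mathbf{kp}}+\frac1C\Big(\int_{\mathbf k}y_{\mathbf k}\gamma_{\mathbf k}\Big)^2\le2\int_{\mathbf k}\frac{y_{\mathbf k}^2}{S_{\mathbf k}^2}.\tag{5}
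$$

To prove this, introduce the weighted scattering intensity

$$
A=\frac1{2V}\sum_{\mathbf k\ne0}\frac{y_{\mathbf k}}{S_{\mathbf k}^2}|m_{\mathbf k}|^2,
$$

with the weights frozen at the state of interest. For nonzero wave vectors, translation invariance gives

$$
{\rm Cov}(|m_{\mathbf k}|^2,|m_{\mathbf p}|^2)=V^2S_{\mathbf k}^2(\delta_{\mathbf k,\mathbf p}+\delta_{\mathbf k,-\mathbf p})+V\kappa_4(\mathbf k,-\mathbf k,\mathbf p,-\mathbf p).
$$

For any variable $X$, let $X_\perp$ be what remains after subtracting its linear regression on $N$. Since

$$
{\rm Var}\,m_{\mathbf 0}=VS_{\mathbf 0},\qquad {\rm Cov}(A,m_{\mathbf 0})=-\tfrac12VS_{\mathbf 0}\int_{\mathbf k}y_{\mathbf k}\Gamma_3(\mathbf k,-\mathbf k,\mathbf 0),
$$

the subtraction removes exactly the contribution of the first term of (3) to ${\rm Var}\,A$. Hence

$$
V^{-1}{\rm Var}\,A_\perp=\tfrac12\int_{\mathbf k}y_{\mathbf k}^2/S_{\mathbf k}^2-\tfrac14\int_{\mathbf k}\int_{\mathbf p}y_{\mathbf k}y_{\mathbf p}U_{\mathbf{kp}}.\tag{6}
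$$

At fixed $\langle N\rangle$ one has $\partial\langle X\rangle/\partial\ln T={\rm Cov}(X_\perp,\beta E_\perp)$ for any fixed observable $X$. Therefore

$$
{\rm Var}(\beta E_\perp)=VC,\qquad{\rm Cov}(A_\perp,\beta E_\perp)=-\tfrac12V\int_{\mathbf k}y_{\mathbf k}\gamma_{\mathbf k}.\tag{7}
$$

The Schwarz inequality for $A_\perp$ and $\beta E_\perp$ is now precisely (5).

On the critical isochore above $T_c$, the leading predictions of (1) are

$$
S=S^{\rm cl}\equiv(c_2t+b_2^2k^2)^{-1},\qquad U=6u_4,\qquad\gamma=c_2,
$$

with correlation length $\xi=\xi_0t^{-1/2}$. The cubic terms affect $U$ only at order $t$, because $\Gamma_3=O(t)$ and $S=O(1/t)$ when $k\xi$ is bounded. We call the fluid *classical to within* $\theta$ at temperature $t$ if, in all large boxes and for $k,p\le\Lambda/\xi$,

$$
S_{\mathbf k}\ge(1-\theta)S^{\rm cl}_{\mathbf k},\qquad U_{\mathbf{kp}}\ge(1-\theta)\,6u_4,\qquad\gamma_{\mathbf k}\ge(1-\theta)c_2.\tag{8}
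$$

Here $0\le\theta<1$, $u_4\ge0$, and $\Lambda>0$ is arbitrary. The conditions are one-sided, and they say nothing about shorter wavelengths.

In (5), choose $y=(S^{\rm cl})^2$ for $k\le\Lambda/\xi$ and $y=0$ otherwise. In the bulk limit,

$$
\Pi\equiv\int_{\mathbf k}y_{\mathbf k}=\frac{I(\Lambda)}{8\pi b_2^3(c_2t)^{1/2}},\qquad I(\Lambda)=\frac2\pi\Big(\arctan\Lambda-\frac\Lambda{1+\Lambda^2}\Big).
$$

By (8), the left side of (5) is at least $\Pi^2[(1-\theta)6u_4+(1-\theta)^2c_2^2/C]$. The right side is at most $2\Pi/(1-\theta)^2$. Using (2), we obtain our main bound,

$$
t^{1/2}\ge I(\Lambda)\Big[(1-\theta)^3\Big(\frac{t_G}8\Big)^{1/2}+\frac{(1-\theta)^4}{16\pi C\xi_0^3}\Big].\tag{9}
$$

Several consequences follow at once.

(a) When $u_4>0$, the conditions (8) must fail as $t\to0$, however large the tolerance $\theta<1$ and however small $\Lambda$. Thus the exact free-energy functional of the RPM cannot have the asymptotic form (1).

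(b) As $\theta\to0$ and $\Lambda\to\infty$ we get $t\ge t_G/8$. Below this scale the classical forms would make the variance (6) *negative*. No other choice of $y$ improves the constant, since $(\int y)^2\le\int(S^{\rm cl})^2\int y^2/(S^{\rm cl})^2$.

(c) The second term of (9) does not contain $u_4$. It therefore limits classical behavior with a bounded heat capacity even near a tricritical point, where $t_G\to0$.

(d) Asymmetric and higher-gradient terms offer no escape, since (5) is exact and any effect they have is counted in $\theta$. Negative higher-gradient terms raise $S$ and so only help to satisfy the first condition in (8).

Below $T_c$ the cubic vertex matters. In either phase at coexistence, (1) gives

$$
S^{-1}=2c_2|t|(1+k^2\xi^2),\quad\xi^2=\frac{b_2^2}{2c_2|t|},\quad\Gamma_3^2=36u_4c_2|t|,\quad\Gamma_4=6u_4.
$$

Suppose that, as coexistence is approached from one side, $S$, $\Gamma_3$ and $\Gamma_4$ lie within a fraction $\theta$ of these values for wave numbers up to $24/\xi$. Then (4) yields

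$$
U_{\mathbf{kp}}\ge6u_4\Big[1-\theta-(1+\theta)^3\sum_\pm\frac3{1+|\mathbf k\pm\mathbf p|^2\xi^2}\Big].
$$

Take $y=(k\xi)^{-4}$ for $3\le k\xi\le12$ and zero otherwise. Then $\int_{\mathbf k}y=1/(8\pi^2\xi^3)$ and

$$
\int_{\mathbf k}\frac{y^2}{S^2}\le\Big(\frac{10}9\Big)^2\frac{(2c_2|t|)^2}{(1-\theta)^2}\int_{\mathbf k}y.
$$

With the weight $y$, the variables $x=3/(k\xi)$ and $x'=3/(p\xi)$ are uniform on $[\tfrac14,1]$. The angular average of $|\mathbf k\pm\mathbf p|^{-2}\xi^{-2}$ is $\tfrac1{18}xx'\ln[(x+x')/|x-x'|]$. Because

$$
\int_0^1\!\!\int_0^1xx'\ln\frac{x+x'}{|x-x'|}\,dx\,dx'=\frac12,
$$

its weighted mean is at most $\tfrac{16}9\cdot\tfrac1{36}=\tfrac4{81}$. The weighted mean of the sum over $\pm$ is thus at most $8/27$. Dropping the heat-capacity term from (5), we find

$$
|t|^{1/2}\ge\frac{81}{400\pi}(1-\theta)^2\Big[1-\theta-\frac8{27}(1+\theta)^3\Big]t_G^{1/2}.\tag{10}
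$$

This gives $|t|\ge t_G/490$ for $\theta=0$ and $|t|\ge t_G/1440$ for $\theta=0.1$, and completes the proof of (I).

Before inserting numbers, we must resolve the conflict between [2] and [6]. The one-loop coefficients $a_{2,t}$, $a_{2,2}$ and $a_{4,0}$ of [6] are normalized *per ion*, whereas those of (1) refer to unit volume. Comparing the two Hamiltonians gives

$$
c_2=\rho_ca_{2,t},\qquad b_2^2=\rho_ca_{2,2},\qquad6u_4=\rho_ca_{4,0}.
$$

The quantity $a_{4,0}^2/(32\pi^2a_{2,t}a_{2,2}^3)=0.0053$ reported in [6] is therefore $\rho_c^2t_G$. With the published $\rho_c=0.0088$, the scale that enters (9) is $t_G\approx69$. For the square-well fluid, the random-phase values listed in [2] give $\rho_c^2t_G\approx0.095$, which is 18 times $0.0053$. The reported twentyfold reduction is thus accounted for by the factor $\rho_c^2$, and does not indicate a wider classical range.

**TABLE I.** Lower bounds on $|t|$ for classical behavior with various published RPM coefficients. The heat-capacity term is omitted and the bounds are rounded down. The last column gives the smallest tolerance that (9) permits at $t=10^{-4}$ when $\Lambda=3$. The first five values of $t_G$ are from [2]: GMSA, generalized mean-spherical approximation; Bj, ion pairing; DI and DI′, two treatments of dipole-ion solvation; CS, Carnahan-Starling cores.

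| Approximation | $t_G$ | $t_G/8$ | Eq. (9), $\theta=0.1$, $\Lambda=3$ | Eq. (10), $\theta=0.1$ | least $\theta$ |
|---|---|---|---|---|---|
| GMSA | 1.08 | 0.13 | 0.026 | $7.5\times10^{-4}$ | 0.64 |
| DH, DHBj | 12.9 | 1.6 | 0.31 | $8.9\times10^{-3}$ | 0.76 |
| DHBjDI | 5.36 | 0.67 | 0.12 | $3.7\times10^{-3}$ | 0.72 |
| DHBjDI/CS | 21.5 | 2.6 | 0.52 | $1.4\times10^{-2}$ | 0.78 |
| DHBjDI′ | 1.23 | 0.15 | 0.029 | $8.5\times10^{-4}$ | 0.65 |
| one-loop [6] | 69 | 8.5 | 1.6 | $4.7\times10^{-2}$ | 0.82 |

Table I shows that *no fluid whatever* can follow any of these functionals down to $|t|=10^{-4}$. Above $T_c$, at least one of the quantities in (8) would have to fall short by 64% or more. Entries of order unity mean that there is no asymptotic classical range at all.

The second term of (9) gives an independent test, which requires no knowledge of $u_4$. For $\theta\to0$ and $\Lambda\to\infty$, classical behavior at $t=10^{-4}$ needs $C\xi_0^3\ge1.98$. With the simulated $\rho_c\approx0.079$ [4] and $\xi_0\le1$, as in all the approximations of [2], the configurational heat capacity would have to exceed $25k_B$ per ion. Pure DH theory gives $1k_B$ per ion at its critical point.

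Result (I) involves $\Gamma_4$ at nonzero wave vectors, which is hard to measure. We now show that for two Coulomb models the equation of state and $S$ suffice. In the *ultrasoft* model the ions are Gaussian charge clouds without cores [7]. In the *lattice* model each site of a simple cubic lattice holds at most one ion, the Coulomb potential is the lattice Green function, and occupied neighboring sites may attract with any strength $J\ge0$. Both are taken neutral, in a periodic box, with even side on the lattice.

Let both species have the same position-dependent fugacity $z(\mathbf r)$, and let $p(z)$ be the pressure of the uniform box. We claim that the local-density approximation bounds the grand partition function:

$$
\ln\Xi[z]\le\int d\mathbf r\,\beta p\big(z(\mathbf r)\big).\tag{11}
$$

For the ultrasoft model, with periodic pair potential $\pm v(\mathbf r)$, the sine-Gordon transformation gives

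$$
\Xi[z]=\mathbb E\exp\Big(2\int\tilde z\cos\Phi\Big),\qquad\tilde z=ze^{\beta v(\mathbf 0)/2}.
$$

Here $\Phi$ is a Gaussian field of covariance $\beta v$ plus an independent uniform phase, which enforces neutrality. We use Ginibre's duplication, first applied to such gases by Fröhlich and Park [14]. Two independent copies of $\Phi$ can be written as $\Phi_+\pm\Phi_-$, where $\Phi_\pm$ are independent fields of the same type with covariance $\beta v/2$. In the interacting measure one then has

$$
{\rm Cov}\big(\cos\Phi(\mathbf r),\cos\Phi(\mathbf r')\big)=\frac2{\Xi^2}\,\mathbb E\Big[e^{4\int\tilde z\cos\Phi_+\cos\Phi_-}\prod_\pm\sin\Phi_\pm(\mathbf r)\sin\Phi_\pm(\mathbf r')\Big].
$$

On expanding the exponential, every term is an integral of a square, so the covariance is nonnegative. The mean density $\rho(\mathbf r)=2\tilde z(\mathbf r)\langle\cos\Phi(\mathbf r)\rangle$ therefore increases with the fugacity at any point.

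Now put $z_s=\min(z,s)$, and let $\rho(s)$ be the density at uniform fugacity $s$. Monotonicity gives

$$
\frac{d\ln\Xi[z_s]}{d\ln s}=\int_{z(\mathbf r)>s}d\mathbf r\,\rho(\mathbf r;[z_s])\le\rho(s)\int_{z(\mathbf r)>s}d\mathbf r.
$$

Integrating from $s=\min z$ to $s=\max z$, with $\rho(s)=d\beta p/d\ln s$, yields (11).

For the lattice model, the same transformation produces a nearest-neighbor Gaussian field $\phi_x$ and occupation numbers $n_x=0,1$, with real site weights $(2\tilde z_x\cos\phi_x)^{n_x}$. Give the field a small mass; its removal at the end enforces neutrality. Sites on opposite sides of a plane bisecting bonds are coupled only by factors $\exp(\lambda\phi_x\phi_{x'}+\beta Jn_xn_{x'})$ with $\lambda>0$. Their expansions have nonnegative coefficients, so the weight is reflection positive. The chessboard estimate [15] then states that $\Xi[z]\le\prod_x\Xi[z\equiv z_x]^{1/V}$. This is (11), with the integral read as a sum.

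Fix a uniform one-phase or critical state, and put $\delta m=m-\langle m\rangle$. Define

$$
P(h)=V^{-1}\ln\Big\langle\exp\Big(h\int\delta m\Big)\Big\rangle,\qquad\bar P(h)=\max_\pm P(\pm h).
$$

Thus $P$ is the isotherm $\beta p$, as a function of $h=\rho_c\,\delta\ln z$, with its tangent subtracted. For $X=\int j(\mathbf r)\,\delta m(\mathbf r)\,d\mathbf r$, the bound (11) gives $\langle e^{\pm X}\rangle\le\exp\int\bar P(j)$. Since $\cosh\sqrt x$ is convex, $\langle\cosh X\rangle\ge\cosh\langle X^2\rangle^{1/2}$. Consequently

$$
\ln\cosh\sigma\le\int d\mathbf r\,\bar P\big(j(\mathbf r)\big),\qquad\sigma^2\equiv\int_{\mathbf k}|\hat j_{\mathbf k}|^2S_{\mathbf k}.\tag{12}
$$

This passes to the bulk limit for bounded $j$ of compact support, and then by truncation to exponentially decaying $j$.

Suppose that at criticality $\bar P(h)\le{\rm const}\,|h|^{1+1/\delta}$ for small $h$, and $S_{\mathbf k}\ge{\rm const}\,k^{\eta-2}$ for small $k$. Take $j=L^{-(5-\eta)/2}j_0(\mathbf r/L)$, with $j_0$ a fixed smooth bump, and let $L\to\infty$. Then $\sigma$ stays away from zero, while the right side of (12) is $O(L^{3-(5-\eta)(1+1/\delta)/2})$. This exponent cannot be negative, so

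$$
\delta\ge(5-\eta)/(1+\eta).\tag{13}
$$

Thus the Buckingham-Gunton inequality holds for these Coulomb systems. It excludes the classical pair $\delta=3$, $\eta=0$, which proves (II).

The same inequality bounds the crossover in the ultrasoft model. Suppose that at some $t>0$ we have $S\ge S^{\rm cl}$ for all $k$, and $\bar P(h)\le\tfrac34u_4^{-1/3}|h|^{4/3}$ at the fields used below. Both hold for the leading terms of (1), and tolerances can be absorbed into the coefficients. Take $\psi\propto e^{-\sqrt3\,r/\xi}$, normalized by $\int[c_2t\psi^2+b_2^2(\nabla\psi)^2]=1$, so that

$$
\int\psi^4=\frac{3\sqrt3}{128\pi b_2^3(c_2t)^{1/2}}.
$$

For $j=u_4\psi^3$, the Schwarz inequality gives $\sigma\ge\int j\psi=u_4\int\psi^4$. Since $\ln\cosh\sigma\ge\sigma-\ln2$, it follows from (12) that $\tfrac14u_4\int\psi^4\le\ln2$. Hence

$$
t\ge1.9\times10^{-4}\,t_G.\tag{14}
$$

The one-loop coefficients for this model [6], converted as before, give $t_G\approx47$, for which (14) requires $t\gtrsim9\times10^{-3}$.

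We have no proof of (11) for hard spheres in the continuum. Real ions, however, always feel short-range forces as well, and this offers another route. Add $\varepsilon w(r)$ to every pair potential of the RPM, where the Fourier transform $\hat w$ is smooth and compactly supported, with $\hat w(0)>0$. The bulk free-energy density $f_\varepsilon(T,\rho)$ exists [16] and is concave in $\varepsilon$. In a one-phase state the mean of $V^{-1}\sum_{i<j}w(r_{ij})$ is

$$
e_\varepsilon=\tfrac12\rho^2\hat w(0)-\tfrac12\rho w(0)+\tfrac12\rho_c^2\int_{\mathbf k}\hat w\,S_{\mathbf k}.\tag{15}
$$

Elsewhere we take $e_\varepsilon$ to be the right derivative of $f_\varepsilon$ in $\varepsilon$. The hard cores keep $e_\varepsilon$ uniformly bounded. For $\Delta=\varepsilon'-\varepsilon>0$, the Gibbs-Bogoliubov inequality gives

$$
e_{\varepsilon'}\le Q\equiv(f_{\varepsilon'}-f_\varepsilon)/\Delta\le e_\varepsilon.\tag{16}
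$$

For (III), a critical point counts as classical if two properties hold for small $t>0$ and small $|m|$.

(i) Each temperature derivative of $f_\varepsilon$ is bounded, as Landau theory asserts.

(ii) For every sufficiently small $k_0$, the OZ bounds $S^{-1}\le{\rm const}\,(t+m^2+k^2)$ and $\partial_tS^{-1}\ge{\rm const}>0$ hold for $k<k_0$, while $\partial_tS$ is bounded on the rest of the support of $\hat w$.

By (15) and (ii), sufficiently near such a point,

$$
-\partial_te_\varepsilon\ge{\rm const}\int_{k<k_0}\frac{d\mathbf k}{(t+m^2+k^2)^2}-{\rm const}\ge\frac{\rm const}{(t+m^2)^{1/2}}.
$$

So $e_\varepsilon$ has a square-root singularity, although it bounds the smooth function $Q$ in (16). We show that this can happen only rarely. No regularity of $T_c$ or $\rho_c$ in $\varepsilon$ is assumed.

Fix an integer $n$, and use reduced units. For an integer $K$ and a cell of side $1/(2K)$ in the $(T,\rho)$ plane, let $\mathcal E$ be the set of $\varepsilon\in[-K,K]$ having a classical critical point in the cell such that

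$$
|\partial_T^nf_\varepsilon|\le K,\qquad-\partial_Te_\varepsilon\ge K^{-1}[T-T_c+(\rho-\rho_c)^2]^{-1/2}\tag{17}
$$

on the rectangle $0<T-T_c<1/K$, $|\rho-\rho_c|<1/K$. Countably many such sets cover all the classical values of $\varepsilon$. Let $\Omega$ be the union of these rectangles over $\mathcal E$, and put $M(\varepsilon)=\int_\Omega e_\varepsilon\,dT\,d\rho$. Then $M$ is bounded and, by (16), nonincreasing.

Take $\varepsilon<\varepsilon'$ in $\mathcal E$, and mark with a star the one with the higher $T_c$. The starred rectangle, with its sides halved about the critical point, lies within both rectangles. There $Q$ is bounded and $|\partial_T^nQ|\le2K/\Delta$. The Landau-Kolmogorov interpolation inequality on an interval,

$$
\|Q'\|\le{\rm const}\,\big(\|Q\|+\|Q\|^{1-1/n}\|Q^{(n)}\|^{1/n}\big),
$$

then gives $|\partial_TQ|\le K_1\Delta^{-1/n}$. The constants $K_i$ are independent of the pair chosen.

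Consider the region $0<T-T_c^*<s$, $|\rho-\rho_c^*|<s^{1/2}$. By (17), raising $T$ by $s$ lowers $e_*$ by at least $(s/3)^{1/2}/K$. It changes $Q$ by at most $K_1\Delta^{-1/n}s$. Choose $s=K_2\Delta^{2/n}$, with $K_2$ so small that the second amount is at most half the first and both temperatures stay in the halved rectangle. Then the values of $|e_*-Q|$ at $T$ and $T+s$ sum to at least $(s/3)^{1/2}/(2K)$. The region has area $2s^{3/2}$, and (16) gives $|e_*-Q|\le e_\varepsilon-e_{\varepsilon'}$. Integrating, we find

$$
M(\varepsilon)-M(\varepsilon')\ge\frac{s^2}{\sqrt3\,K}=K_3\Delta^{4/n},\qquad K_3>0.\tag{18}
$$

Since $M$ is bounded, $\mathcal E$ contains at most $O(\Delta^{-4/n})$ points with mutual spacings of at least $\Delta$. Its Hausdorff dimension is therefore at most $4/n$, and so is that of a countable union of such sets. Letting $n\to\infty$ proves (III).

Results (I) and (III) are complementary. By (III), a model with classical thermodynamics and OZ scattering would be an exceptional member of its family. That alone leaves open the possibility, considered in [2], that the pure RPM is such an exception. By (I), it could be one only if its higher correlations were nonclassical. Indeed, (9) with $u_4=0$ shows that OZ scattering and a bounded heat capacity force $U$ to be *negative* at some long wavelengths, whereas (1) predicts $6u_4>0$.

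These arguments do not prove that the RPM has a critical point, nor that its exponents are those of the Ising model. For both, the evidence remains numerical [4]. Nor do they determine the true $c_2$, $u_4$ and $b_2$, so Table I constrains the published functionals rather than fixing the crossover of the RPM itself. What they supply, for any coefficients, is an absolute limit on the range of classical behavior. For the RPM to be accurately classical at $t=10^{-4}$, its $t_G$ would have to be below $8\times10^{-4}$, more than a thousand times smaller than any entry in Table I, and $C\xi_0^3$ would also have to be about 2 or more.

---

[1] R. R. Singh and K. S. Pitzer, J. Chem. Phys. **92**, 6775 (1990); K. C. Zhang *et al.*, *ibid.* **97**, 8692 (1992).

[2] M. E. Fisher and B. P. Lee, Phys. Rev. Lett. **77**, 3561 (1996); arXiv:cond-mat/9604077.

[3] S. Wiegand *et al.*, J. Chem. Phys. **109**, 9038 (1998).

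[4] E. Luijten, M. E. Fisher, and A. Z. Panagiotopoulos, Phys. Rev. Lett. **88**, 185701 (2002); J.-M. Caillol, D. Levesque, and J.-J. Weis, J. Chem. Phys. **116**, 10794 (2002).

[5] R. J. F. Leote de Carvalho and R. Evans, J. Phys.: Condens. Matter **7**, L575 (1995); W. Schröer and V. C. Weiss, J. Chem. Phys. **109**, 8504 (1998); A. G. Moreira, M. M. Telo da Gama, and M. E. Fisher, arXiv:cond-mat/9902356.

[6] O. V. Patsahan, Phys. Rev. E **88**, 022102 (2013), arXiv:1304.6553; and arXiv:1504.06153, whose Eq. (5) and Table 1 give the normalization and coefficients used here.

[7] D. Coslovich, J.-P. Hansen, and G. Kahl, J. Chem. Phys. **134**, 244514 (2011).

[8] J.-M. Caillol and D. Levesque, J. Chem. Phys. **140**, 214505 (2014).

[9] A. P. Levanyuk, Sov. Phys. JETP **9**, 571 (1959); V. L. Ginzburg, Sov. Phys. Solid State **2**, 1824 (1961).

[10] M. E. Fisher, J. Math. Phys. **5**, 944 (1964).

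[11] B. D. Josephson, Proc. Phys. Soc. **92**, 269, 276 (1967); A. D. Sokal, J. Stat. Phys. **25**, 51 (1981).

[12] J. Glimm and A. Jaffe, Ann. Inst. H. Poincaré A **22**, 97 (1975). The positivity of (6) is also analogous to Pomeranchuk's stability condition for Fermi liquids.

[13] M. J. Buckingham and J. D. Gunton, Phys. Rev. **178**, 848 (1969); M. E. Fisher, *ibid.* **180**, 594 (1969); C. M. Newman, Commun. Math. Phys. **66**, 181 (1979).

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. Fröhlich and Y. M. Park, *ibid.* **59**, 235 (1978). The step from monotonicity to (11) is a form of the rearrangement inequality of G. G. Lorentz, Amer. Math. Monthly **60**, 176 (1953).

[15] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); J. Stat. Phys. **22**, 297 (1980), where lattice Coulomb gases are shown to be reflection positive.

[16] E. H. Lieb and J. L. Lebowitz, Adv. Math. **9**, 316 (1972).
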